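\documentclass[aps,prb,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand{\bnabla}{\bm{\nabla}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{All-orders constraint on the metal-insulator transition in Hubbard-like models with random hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Interacting fermions with random hopping on a half-filled bipartite lattice have an ``Anderson-Mott'' instability in $d=2+\epsilon$ dimensions, known so far as a runaway of one-loop flow equations. We show that no higher-order correction can turn this runaway into a conventional critical point. A variance inequality for the lattice model and an exact identity of the Finkel'stein sigma model force the two disorder strengths to obey $\lambda_A(L)\geq K_0\lambda(L)^2L^{d-2}$ at scale $L$. This holds for arbitrary interaction strengths and every $d>2$, as long as vortices are absent. The conductivity must therefore either jump at the transition, or vanish with couplings that grow without bound. We also find in closed form the threshold of a second disorder-driven transition, into a charge density wave. For repulsive interactions it occurs at a resistance of order $\epsilon^2$, and it preempts the Anderson-Mott instability when $2\lambda_A<\lambda$. Weak Gaussian hopping disorder on the hypercubic lattice meets this condition.
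\end{abstract}

\maketitle

How a disordered system of interacting electrons loses its conductivity is a basic question in the theory of metals. The standard approach is to look for an unstable fixed point of Finkel'stein's non-linear sigma model (FNL$\sigma$M) in $d=2+\epsilon$ dimensions.\cite{Finkelstein,BK} Half-filled bipartite lattices with random hopping do not fit the usual pattern. Their sublattice symmetry (SLS) removes weak localization to all orders, and it allows a second disorder strength $\lambda_A$ in addition to the dimensionless resistance $\lambda$.\cite{Gade}

Foster and Ludwig\cite{FL06,FL08} derived the one-loop renormalization group (RG) equations for spinless fermions of this kind, with complex hopping and short-ranged interactions. They found that the diffusive Fermi liquid becomes unstable at disorder of order $\epsilon$. Since their equations have no perturbative critical point, they expected this Anderson-Mott instability to signal a first order metal-insulator transition (MIT). Dell'Anna obtained one-loop equations for the related spin-$1/2$ systems.\cite{DellAnna06,DellAnna16}

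These calculations keep only the lowest order in $\lambda$, $\lambda_A$, and the staggered interactions, so they leave open whether a critical point appears at higher order. A two-loop term $-\lambda_A^3$ in the flow of $\lambda_A$, for instance, could halt its growth at $\lambda_A\sim\sqrt{\epsilon}$. The exact results known for the noninteracting theory\cite{Gade,GLL,Koenig} do not settle the matter. They rest on the decoupling of the overall phase of the sigma model field, and interactions destroy that decoupling.

In this paper we settle the question within the FNL$\sigma$M. We show that the running couplings at length scale $L$ satisfy
\begin{equation}\label{Main}
\lambda_A(L)\geq K_0\,\lambda(L)^2\,L^{d-2},
\end{equation}
where the constant $K_0>0$ is fixed by the microscopic model. No expansion in the disorder, the interactions, or $\epsilon$ is involved. For $d>2$, Eq.~(\ref{Main}) excludes every fixed point with $\lambda>0$ and finite $\lambda_A$. It also gives a lower bound on the conductivity of any metal whose couplings remain bounded under the flow [Eq.~(\ref{SigmaBound}), below]. The FNL$\sigma$M is understood here in its usual sense, as an integral over smooth fields. Vortices\cite{Koenig,ZhaoShindou} lie outside it, and we return to them at the end.

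Our second result concerns the route by which the metal is left. For $2\lambda_A<\lambda$, disorder converts a repulsive interaction into a charge density wave (CDW) instability, at a resistance parametrically below the Anderson-Mott threshold. As with the latter, both disorder and interactions are needed. This transition, however, can be located entirely at weak coupling [Eq.~(\ref{Threshold}), below].

We begin with the model of Ref.~\onlinecite{FL06}, on a hypercubic lattice of unit spacing:
\begin{equation}\label{H}
H=-\sum_{\langle ij\rangle}\bigl[(t+\delta t_{ij})\,c^\dagger_{Ai}c^{\phantom{\dagger}}_{Bj}+\mathrm{H.c.}\bigr]+H_I .
\end{equation}
The labels $A$ and $B$ denote the sublattices. The $\delta t_{ij}$ are independent complex Gaussian variables with $\overline{\delta t}=\overline{\delta t^2}=0$ and $\overline{|\delta t|^2}=wt^2$. The term $H_I$ may be any short-ranged interaction that respects SLS, the antiunitary map $c_A\to c_A^\dagger$, $c_B\to-c_B^\dagger$.

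Take a cube of side $L$ at temperature $T$, and let $x$ be the coordinate along one edge. Attach a reservoir to each surface site, giving it a self-energy $-i\kappa\,\mathrm{sgn}\,\omega$. As a probe, multiply this self-energy by $e^{-\tau_i\theta x_i}$ at the two Matsubara frequencies $\omega=\pm\pi T$, where $\tau_i=+1$ on $A$ and $-1$ on $B$. The partition function $Z(\theta)$ of a given sample has the linear response
\begin{equation}\label{Xdef}
X\equiv\partial_\theta\ln Z\big|_{\theta=0}
=2\kappa\!\sum_{i\in\mathrm{surface}}\!\tau_i\,x_i\,\mathrm{Im}\,G_{ii}(i\pi T),
\end{equation}
where $G$ is the full interacting Green's function. Thus $X$ is a real random variable, the dipole moment of the staggered density of states on the surface. For $T>0$ it is a bounded function of the $\delta t_{ij}$, with bounded derivatives.

Now set $\eta_{ij}=x_i-x_j$, which equals $\pm1$ on links along $x$ and vanishes on the others. Let $\zeta$ be the average of $\eta_{ij}\,\mathrm{Re}\,\delta t_{ij}/t$ over the links along $x$. This net dimerization of the sample is Gaussian, with $\overline{\zeta^2}\geq w/2L^d$, and it is independent of all orthogonal combinations of the $\delta t_{ij}$. Integration by parts gives $\overline{\zeta X}=\overline{\zeta^2}\;\overline{\partial X/\partial\zeta}$. The Cauchy-Schwarz inequality then yields
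\begin{equation}\label{CS}
\mathrm{Var}\,X\geq\overline{\zeta^2}\,\bigl(\,\overline{\partial X/\partial\zeta}\,\bigr)^2 .
\end{equation}
This is the step used by Schwartz and Soffer for random-field magnets.\cite{SS} The last factor equals $(\partial_b\overline{X})^2$ at $b=0$, where $b$ is a mean dimerization imposed through $\delta t_{ij}\to\delta t_{ij}+b\,t\,\eta_{ij}$. With the definitions
\begin{equation}\label{KTheta}
K(L)\equiv\frac{\pi\,\mathrm{Var}\,X}{L^2},\qquad
\Theta(L)\equiv\frac{\partial_b\overline{X}\big|_{b=0}}{2L^d},
\end{equation}
Eq.~(\ref{CS}) becomes
\begin{equation}\label{Lattice}
K(L)\geq2\pi w\,\Theta(L)^2\,L^{d-2}.
\end{equation}
Equation~(\ref{Lattice}) is rigorous for the Hamiltonian (\ref{H}), at any disorder and interaction strength.

Both of its sides are long-distance quantities, described by the FNL$\sigma$M. We use the replica form of that theory. The field $\hat Q\sim c_A\bar c_A$ is a unitary matrix in replica and frequency space, and the action is
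\begin{align}\label{S}
S=\int d^d\mathbf{r}\,\Bigl\{&\frac{1}{8\pi\lambda}\Tr\bigl[\bnabla\hat Q^\dagger\!\cdot\!\bnabla\hat Q\bigr]
-\frac{K}{8\pi}\bigl(\Tr\,\hat Q^\dagger\bnabla\hat Q\bigr)^2\nonumber\\
&-\Theta\,b\,\Tr\,\hat Q^\dagger\partial_x\hat Q\Bigr\}+S_I[\hat Q],
\end{align}
with $K=\lambda_A/\lambda^2$. The first two terms are those of Refs.~\onlinecite{Gade,FL06}. The third is the known effect of a mean dimerization.\cite{AltlandMerkt,ZhaoXiao} It is the leading term that, like $b$, is odd both under $x\to-x$ and under the sublattice exchange $\hat Q\to\hat Q^\dagger$. As usual, irrelevant operators are dropped. The functional $S_I$ contains the frequency term, with coefficient $h$, and the interactions. For spinless fermions there are two dimensionless interaction amplitudes, $\gamma_s$ for the smooth density and $\gamma_c$ for the staggered density.

The bare coefficient $\Theta$ does not vanish. To see this, switch off the interactions and multiply each hopping amplitude by $e^{b\eta_{ij}}$. At zero frequency this factor is removed by rescaling $c_i$ and $\bar c_i$ by $e^{\tau_ibx_i}$, which sends $\hat Q\to e^{2bx}\hat Q$ and $\hat Q^\dagger\to e^{-2bx}\hat Q^\dagger$. Inserting this in the first term of Eq.~(\ref{S}) produces the third, with
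\begin{equation}\label{ThetaBare}
\Theta=\frac{1}{2\pi\lambda}.
\end{equation}
The accompanying modulation of $\delta t_{ij}$ matters only at relative order $w$, so Eq.~(\ref{ThetaBare}) is the bare value for weak disorder and weak interactions. More generally $\Theta$ is a nonsingular function of the microscopic parameters, and we need only $\Theta\neq0$.

Give replica $\alpha$ its own probe $\theta_\alpha$. Let $\hat\theta$ be the diagonal matrix with entries $\theta_\alpha$ at $\omega=\pm\pi T$ and zero elsewhere. Ideal contacts impose the boundary condition\cite{NoteTwist}
\begin{equation}\label{BC}
\hat Q\big|_{\mathrm{surface}}=\hat\Lambda\,e^{\hat\theta x},\qquad\hat\Lambda=\mathrm{sgn}\,\hat\omega .
\end{equation}
The running couplings are defined by the response to this background, as in the background field method.\cite{Koenig} For $b=0$, in the replica limit and for $T\to0$,
\begin{equation}\label{Running}
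\ln\overline{\prod_\alpha Z(\theta_\alpha)}
=\frac{L^2}{8\pi}\Bigl[\frac{\Tr\,\hat\theta^2}{\lambda(L)}+K(L)\,(\Tr\,\hat\theta)^2\Bigr]
\end{equation}
to second order in $\hat\theta$, up to a constant. We set $\lambda_A(L)=K(L)\lambda(L)^2$. Evaluating Eq.~(\ref{S}) on $\hat Q=\hat\Lambda e^{\hat\theta x}$ gives the expected tree-level values $\lambda(L)=\lambda L^{-\epsilon}$ and $K(L)=KL^{\epsilon}$, where $\epsilon=d-2$. For $\alpha\neq\beta$, the coefficient of $\theta_\alpha\theta_\beta$ on the left of Eq.~(\ref{Running}) is $\mathrm{Var}\,X$. Since $\Tr\,\hat\theta=2\sum_\alpha\theta_\alpha$, the running coupling $K(L)$ is the same quantity as in Eq.~(\ref{KTheta}).

It remains to find $\Theta(L)$, and this can be done exactly. A smooth field on the cube has a single-valued $\ln\det\hat Q$. The surface is connected, so Eq.~(\ref{BC}) gives $\ln\det\hat Q=x\,\Tr\,\hat\theta+\mathrm{const}$ on all of it. Hence, for every configuration,
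\begin{equation}\label{Identity}
\int d^d\mathbf{r}\;\Tr\,\hat Q^\dagger\partial_x\hat Q
=\int d^d\mathbf{r}\;\partial_x\ln\det\hat Q=L^d\,\Tr\,\hat\theta .
\end{equation}
The third term of Eq.~(\ref{S}) therefore comes out of the functional integral as the factor $\exp(2\Theta bL^d\sum_\alpha\theta_\alpha)$. It follows that $\partial_b\overline X=2\Theta L^d$, that is,
\begin{equation}\label{NonRen}
\Theta(L)=\Theta .
\end{equation}
No property of $S_I$ has been used. Interactions renormalize the conductivity, but they leave $\Theta$ unchanged. Substituting Eq.~(\ref{NonRen}) into Eq.~(\ref{Lattice}) establishes Eq.~(\ref{Main}), with
\begin{equation}\label{K0}
K_0=2\pi w\,\Theta^2 .
\end{equation}

The same identity fixes the form of the RG equations. Write the $K$ term as an average of $\exp(\int\mathbf{a}\cdot\Tr\,\hat Q^\dagger\bnabla\hat Q)$ over a real Gaussian white noise $\mathbf{a}(\mathbf{r})$, with variance $K/4\pi$ per component. By Eq.~(\ref{Identity}), the spatial mean $\mathbf{a}_0$ enters $X$ only through an additive term $2L^da_{0x}$, much as in the statistical tilt symmetry of random media.\cite{Schulz} Since $\mathbf{a}_0$ is independent of the other modes,
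\begin{equation}\label{Split}
K(L)=KL^\epsilon+R(L),
\end{equation}
where $R$ is computed with $\mathbf{a}_0$ set to zero.

To count powers of $\lambda$, hold $\lambda\mathbf{a}$, $\lambda h$, and the $\gamma$'s fixed. The whole action is then proportional to $1/\lambda$, while $\lambda\mathbf{a}$ has variance $\lambda_A/4\pi$. The loop expansion at given $\mathbf{a}$ is thus an expansion in $\lambda$ at arbitrary $\lambda_A$. Its saddle point is $\hat Q=\hat\Lambda e^{\hat u}$, with $\hat u$ diagonal and even in frequency. The Hartree potentials, proportional to $\sum_\omega\mathrm{sgn}\,\omega\,e^{\pm u_\omega}$, vanish, so different frequencies decouple. At $\omega=\pm\pi T\to0$ the saddle point equation is $\nabla^2u=-4\pi\lambda\bnabla\cdot\mathbf{a}$. Its solution is $u=\theta x+u_a$, where $u_a$ vanishes on the surface. The $\theta$-dependent part of $-S$ in one replica is then exactly
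\begin{equation}
2L^d\Bigl[\frac{\theta^2}{8\pi\lambda}+\theta\,a_{0x}\Bigr].
\end{equation}
Consequently $R$, and all corrections to $1/\lambda(L)$, begin at order $\lambda^0$. With $l=\ln L$, we have to all orders
\begin{subequations}\label{AllOrders}
\begin{align}
\frac{d\lambda}{dl}&=-\epsilon\lambda+\lambda^2\mathcal{A},\label{AllA}\\
\frac{d\lambda_A}{dl}&=\epsilon\lambda_A+\lambda^2\mathcal{B}+2\,\frac{\lambda_A}{\lambda}\frac{d\lambda}{dl},\label{AllB}
\end{align}
\end{subequations}
where $\mathcal{A}$ and $\mathcal{B}$ contain no negative powers of $\lambda$, at any order in $\lambda_A$ and the interactions. In particular, the term $-\lambda_A^3$ mentioned above cannot occur.

The one-loop results of Ref.~\onlinecite{FL06} provide a check. They have the form (\ref{AllOrders}), with
\begin{subequations}\label{OneLoop}
\begin{align}
\mathcal{A}&=2\Bigl[1+\frac{1-\gamma_s}{\gamma_s}\ln(1-\gamma_s)\Bigr]-\gamma_c,\qquad\mathcal{B}=1,\\
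\frac{d\gamma_s}{dl}&=(1-\gamma_s)\bigl[\lambda_A(\gamma_s+2\gamma_c-2\gamma_s\gamma_c)\nonumber\\
&\qquad\qquad\quad-\lambda(\gamma_s+\gamma_c-2\gamma_s\gamma_c)\bigr],\\
\frac{d\gamma_c}{dl}&=-2\gamma_c^2+p\,\gamma_c-\gamma_s(\lambda-2\lambda_A),\label{gcFlow}
\end{align}
\end{subequations}
where $p=\lambda_A-\lambda+\lambda[\gamma_s+2\ln(1-\gamma_s)]$. Our derivation used only that the dimerization term is a total derivative. It therefore extends to fermions with spin and to the time-reversal invariant chiral classes, with different numerical factors. The one-loop equations of Ref.~\onlinecite{DellAnna16} for spin-$1/2$ fermions in classes BDI and AIII do have the form (\ref{AllOrders}).

We now turn to the two ways out of the metal, starting with the CDW. The last term of Eq.~(\ref{gcFlow}) drives $\gamma_c$ toward the ordering side $\gamma_c<0$ whenever $\gamma_s>0$ and $2\lambda_A<\lambda$. A term of this type, with the opposite effect, suppresses superconductivity in disordered films.\cite{Finkelstein87} The enhancement of staggered order by random hopping, and its generation in two dimensions, were studied for spin-$1/2$ fermions in Refs.~\onlinecite{DellAnna13,DellAnna16}. Above two dimensions the driving term decays along the flow, and there is a threshold.

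Fix the bare values $0<\gamma_s<1$ and $0\leq\lambda_A/\lambda<1/2$. Let $0\leq\gamma_c\leq1$, $0<\epsilon\leq1$, and $\lambda\ll1$. In terms of the bare couplings, define
\begin{equation}
F=\gamma_s(\lambda-2\lambda_A),\qquad k=\frac{\sqrt{8F}}{\epsilon}.
\end{equation}
We claim that the one-loop flow ends in the metal if and only if
\begin{equation}\label{Threshold}
k<j_0\quad\text{and}\quad\gamma_c\geq\frac{\epsilon k}{4}\,\frac{J_1(k)}{J_0(k)},
\end{equation}
up to relative shifts of order $\sqrt\lambda$ in $F$ and $\epsilon$. Here $J_0$ and $J_1$ are Bessel functions, and $j_0\approx2.405$ is the first zero of $J_0$. In all other cases $\gamma_c$ reaches $-1$ at a finite scale, while both disorder strengths are still small.

To prove this, follow the flow until $\gamma_c=-1$, if that ever happens. The bound $\gamma_c\leq1$ is preserved, because $d\gamma_c/dl<0$ at $\gamma_c=1$. For $|\gamma_c|\leq1$, Eqs.~(\ref{AllOrders}) and (\ref{OneLoop}) show that $\ln[\lambda(l)e^{\epsilon l}]$, $\lambda_A/\lambda$, and $\gamma_s$ have derivatives of order $\lambda(l)$. They therefore change by $O(\delta)$, where $\delta=\lambda(0)\min(l,1/\epsilon)$, as long as $\delta\ll1$. The same estimate holds for $P=\int_0^lp\,dl'$. In the variables $c=\gamma_ce^{-P}$ and $s=\int_0^le^{P}dl'$, Eq.~(\ref{gcFlow}) reads $dc/ds=-2c^2-\tilde F(s)$. The source $\tilde F$ lies between the two functions $F(1\pm C_1\delta)\exp[-\epsilon(1\mp C_1\delta)s]$, for some constant $C_1$. By the comparison principle for scalar equations, it suffices to solve
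\begin{equation}\label{Riccati}
\frac{dc}{ds}=-2c^2-Fe^{-\epsilon s}.
\end{equation}

Put $c=\psi'/2\psi$, where the prime denotes $d/ds$, and $y=ke^{-\epsilon s/2}$. Then $\psi$ obeys Bessel's equation of order zero in $y$, and $c\to-\infty$ at the first zero of $\psi$. For $k<j_0$ the solution is
\begin{align}
\psi&\propto J_0(y)\Bigl[1+2\gamma_{\mathrm{eff}}\int_0^s\frac{ds'}{J_0^2(y(s'))}\Bigr],\label{Psi}\\
\gamma_{\mathrm{eff}}&=J_0(k)\Bigl[\gamma_cJ_0(k)-\frac{\epsilon k}{4}J_1(k)\Bigr].
\end{align}
If $\gamma_{\mathrm{eff}}\geq0$, then $c\geq\epsilon yJ_1(y)/4J_0(y)>0$ for all $s$. In that case $\gamma_c$, $\lambda$, and $\lambda_A$ all decay to zero, and the system is a metal. If $\gamma_{\mathrm{eff}}<0$, the bracket in Eq.~(\ref{Psi}) vanishes at a finite $s$. The threshold in Eq.~(\ref{Threshold}) diverges as $k\to j_0$, and increasing $F$ only lowers $c$. Hence the flow is unstable for every $k\geq j_0$.

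Finally we bound $\delta$. For $k\leq7$ we have $\delta\leq\lambda/\epsilon=O(\sqrt\lambda)$. For $k>7$, note that $v=\sqrt y\,\psi$ obeys $d^2v/dy^2+(1+1/4y^2)v=0$. By Sturm's theorem it has a zero in $k-\pi\leq y\leq k$, that is, at some $s\leq4\pi/\sqrt{8F}$. Again $\delta=O(\sqrt\lambda)$, which completes the proof.\cite{NoteUniform}

For $\epsilon\ll\gamma_c\ll1$, Eq.~(\ref{Threshold}) places the transition at
\begin{equation}\label{EpsSquared}
\lambda-2\lambda_A\simeq\frac{j_0^2}{8}\,\frac{\epsilon^2}{\gamma_s}\approx0.72\,\frac{\epsilon^2}{\gamma_s},
\end{equation}
independently of the bare $\gamma_c$. This is smaller by a factor of order $\epsilon$ than the Anderson-Mott threshold. In this part of coupling space, raising $\lambda$ therefore does not lead to the Anderson-Mott instability, which qualifies the numerical observation of Ref.~\onlinecite{FL06}. Just beyond the threshold, Eq.~(\ref{Psi}) gives the instability scale $l\simeq1/(2|\gamma_{\mathrm{eff}}|)$. The disorder is weak at that scale, so the ordered state can be treated in mean field theory. A staggered potential $\Delta\tau_i$ anticommutes with the hopping matrix and turns its levels $\pm E$ into $\pm\sqrt{E^2+\Delta^2}$, as in Anderson's theorem.\cite{Anderson} The state is thus insulating, with a gap $\Delta\sim e^{-2l}\sim e^{-1/|\gamma_{\mathrm{eff}}|}$ that opens continuously.

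The lattice model (\ref{H}) itself has $2\lambda_A<\lambda$ when disorder and interactions are weak. By symmetry, the local dimerization is the only component of $\delta t$ that couples linearly to $\Tr\,\hat Q^\dagger\bnabla\hat Q$. Averaging over it gives $K=K_0$ to leading order in $w$, so that $\lambda_A=w/2\pi$ by Eqs.~(\ref{ThetaBare}) and (\ref{K0}). In the Born approximation the scattering is isotropic, with rate $4\pi d\,wt^2\nu$, where $\nu$ is the density of states. With velocity $2t\sin k_x$ and $\hbar=1$, the Drude conductivity is $e^2\langle\sin^2k_x\rangle/\pi dw$, the average being over the Fermi surface. In Eq.~(\ref{S}), $1/\lambda$ is the conductivity in units of $e^2/2\pi^2$.\cite{Koenig} Therefore
\begin{equation}
\frac{\lambda_A}{\lambda}=\frac{\langle\sin^2k_x\rangle}{d}<\frac12\qquad(d\geq2).
\end{equation}

We come now to our main conclusion, which concerns the Anderson-Mott instability and is not restricted to one loop. At a conventional critical point, $\lambda(L)$ and $\lambda_A(L)$ would approach finite limits, with $\lambda>0$. Equation~(\ref{Main}) forbids this for every $d>2$, and it also forbids limit cycles at finite disorder.

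The statement can be made quantitative. Let $\sigma=\lim_{L\to\infty}L^{-\epsilon}/\lambda(L)$ be the dc conductivity. Suppose that $\lambda_A\leq M$ and $\mathcal{A}\leq C$ along the entire flow, with $C>0$. By Eq.~(\ref{AllA}), the quantity $L^{-\epsilon}[1/\lambda(L)-C/\epsilon]$ cannot decrease with $L$. Combining this with Eq.~(\ref{Main}), we find at every scale $L$ that
\begin{equation}
\sigma\geq\sqrt{\frac{K_0}{M}}\,L^{-\epsilon/2}-\frac{C}{\epsilon}\,L^{-\epsilon}.
\end{equation}
The right side is largest at $L^{\epsilon/2}=(2C/\epsilon)\sqrt{M/K_0}$. We may take $M$ large enough that this length exceeds the mean free path. Then
\begin{equation}\label{SigmaBound}
\sigma\geq\frac{\epsilon K_0}{4CM}.
\end{equation}
At one loop, $C=2$ suffices for $\gamma_c\geq0$. The constant in Eq.~(\ref{SigmaBound}) cannot be improved from these hypotheses, since equality is reached when $\mathcal{A}=C$ and $K(L)=K_0L^\epsilon$.

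Every bounded trajectory is thus a metal, and the runaway found in Ref.~\onlinecite{FL06} cannot end at a finite-disorder fixed point at any order. As the MIT is approached from the metal, either $\sigma$ stays positive and then jumps, or the couplings reached along the flow grow without bound. In particular, suppose that $\sigma$ vanishes continuously with a finite critical conductance, so that $\lambda(\xi)$ tends to a positive constant at the correlation length $\xi$. Then $\lambda_A(\xi)$ diverges at least as fast as $\xi^{d-2}$. The coupling $\lambda_A$ sets the variance, per unit $l$, of the frozen field $u_a$, which is the logarithm of the local density of states on one sublattice. Such a transition would therefore be of infinite-randomness type. Our argument does not decide between this possibility and a jump.

The only topological input was that $\ln\det\hat Q$ is single valued. Vortices violate this, but their weight is $e^{-O(1/\lambda)}$,\cite{Koenig} so they do not appear at any order of the $\epsilon$ expansion. They may well matter in three dimensions, where the transition is expected at $\lambda$ of order one.\cite{ZhaoShindou} The lattice inequality (\ref{Lattice}) still applies there. It shows that the Hamiltonian (\ref{H}) can have a critical point with bounded $K(L)$ only if such defects screen the dimerization completely, with $|\Theta(L)|$ falling at least as fast as $L^{-(d-2)/2}$.

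\begin{thebibliography}{99}
\bibitem{NoteTwist}Unitarity of $\hat Q$ corresponds to imaginary $\theta_\alpha$. Only Taylor coefficients at $\theta_\alpha=0$ are needed, so we continue to real values, reading $\hat Q^\dagger$ as $\hat Q^{-1}$.
\bibitem{NoteUniform}The constants in these estimates depend on the bare $\gamma_s$ and $\lambda_A/\lambda$, and are not uniform as $\gamma_s\to0$, $\gamma_s\to1$, or $\lambda_A/\lambda\to1/2$. The one-loop coefficients are universal only for $\epsilon\ll1$, and the equations themselves require $|\gamma_c|\ll1$.
\end{thebibliography}

\end{document}
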